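\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newcommand{\whp}{\textit{whp}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A Simpler Construction of\\ Write-Efficient Connectivity Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a write to main memory costs $\omega$ times as much as a read. Ben-David et al.\ showed that connectivity and biconnectivity oracles for a graph with $m$ edges can be built with $O(m/\sqrt{\omega})$ writes, $O(m\sqrt{\omega})$ work and low depth. We give a simpler proof of this theorem. For connectivity we use no decomposition into small clusters: it is enough to search for a sampled vertex and to read the edges in random batches of doubling size. For biconnectivity we obtain small clusters by cutting an Euler tour, and then run the same batch routine a second time. The proof applies directly to graphs of arbitrary degree.
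\end{abstract}

\section{Introduction}\label{sec:intro}

In several memory technologies, changing a stored value takes much more time and energy than reading it. The Asymmetric RAM~\cite{aram} and its parallel counterpart, the Asymmetric NP model~\cite{anp}, describe such memories by charging $\omega\gg1$ for a write. Under this cost measure, even writing one label per vertex can dominate the cost of a graph algorithm.

Ben-David, Blelloch, Fineman, Gibbons, Gu, McGuffey and Shun~\cite{implicit} showed how to avoid writing the labels. They store an \emph{oracle} of sublinear size, and answer a query by rereading a small part of the graph. A \emph{connectivity query} asks for a label of the component of a vertex. A \emph{biconnectivity query} asks for a label of the block (biconnected component) of an edge, whether a vertex is an articulation point, whether an edge is a bridge, whether two vertices share a block, or whether two vertices stay connected after any one edge is deleted. We give a new proof of their main result, the second theorem of their introduction.

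\begin{theorem}\label{thm:main}
For every undirected graph with $n$ vertices and $m$ edges, connectivity and biconnectivity oracles can be built using $O(m/\sqrt\omega)$ expected writes and $O(m\sqrt\omega)$ expected time on the Asymmetric RAM. On the Asymmetric NP model the same bounds hold for writes and work, with depth $O(\omega^{3/2}\log^3 n)$ \whp.\footnote{A bound holds \whp{} if, for every fixed $c$, it holds with probability at least $1-n^{-c}$, the hidden constant depending on $c$.} A connectivity query costs $O(\sqrt\omega)$ in expectation and $O(\sqrt\omega\log n)$ \whp. A biconnectivity query costs $O(\omega)$ in expectation and $O(\omega+\sqrt\omega\log n)$ \whp. Queries make no writes and are always answered correctly. A symmetric memory of $O(\sqrt\omega\log n)$ words suffices.
\end{theorem}

The last two bounds are both stated as $O(\omega\log n)$ in~\cite{implicit}; the others are the same. We use no lemma of that paper. The only algorithms we cite are ordinary linear-work ones, which we run on small, explicitly stored inputs. Table~\ref{tbl:compare} compares the two proofs.

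\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{0.2\textwidth}p{0.42\textwidth}p{0.31\textwidth}@{}}
\toprule
Task & Ben-David et al.~\cite{implicit} & This paper\\
\midrule
Connectivity & small clusters, low-diameter decomposition, and a reanalysis of write-efficient BFS & random batches (\S\ref{sec:cc})\\[2pt]
Small clusters & recursive tree separators, modified for parallelism & one pass over an Euler tour (\S\ref{sec:decomp})\\[2pt]
Blocks across clusters & low and high values, BC labeling, root biconnectivity, leaffix & random batches again (\S\ref{sec:classes})\\[2pt]
Large degrees & trees of virtual vertices & one more search (\S\ref{sec:anchors})\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs. Both use a shortest-path forest grown from sampled vertices, and a local graph for each cluster.}\label{tbl:compare}
\end{table}

\myparagraph{Connectivity without small clusters}
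The original proof runs breadth-first searches on a graph of clusters. It must therefore list the edges around a cluster, and so the clusters must be small. We observe that random access to a list of edges is enough. Read random edges in batches of doubling size, and discard those whose ends are already connected. Over all batches, the expected number of edges kept is linear in the number of nodes. With this observation the connectivity oracle takes one paragraph.

\myparagraph{Biconnectivity from the same routine}
A non-tree edge certifies that the first and last tree edges of its fundamental cycle share a block. A block meets a spanning tree in a subtree, so the edges in between need not be mentioned. Each edge thus contributes a single \emph{link} between two tree edges, and the batch routine selects a few links that imply all the others. No minima or maxima over subtrees of the input have to be computed.

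\myparagraph{Unbounded degree}
Section~6 of~\cite{implicit} handles a vertex of large degree by replacing it with a binary tree. This preserves components and bridges, but it can merge blocks. For example, let many triangles share a vertex, each with one edge in each half of that vertex's adjacency list. After the replacement they all pass through the root of the tree and form a single block. We avoid the issue by working with the given graph throughout.

\section{Preliminaries and Related Work}\label{sec:prelim}

The input $G=(V,E)$ may have loops and parallel edges and need not be connected. Each edge consists of two opposite \defn{darts} $d$ and $\bar d$. The $2m$ darts are stored in an array, grouped by tail, and each points to its opposite.\footnote{These pointers are also assumed in~\cite[Section~6]{implicit}. For bounded degree they are unnecessary, since $\bar d$ can be found by scanning a list of constant length.} We write $\sigma(d)$ for the next dart with the same tail, in cyclic order. Put
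\[
k=\lceil\sqrt\omega\,\rceil,\qquad N=m/k .
\]
Our budget is $O(N)$ writes and $O(mk)$ other operations, which together cost $O(m\sqrt\omega)$. We assume $2\le k\le m$; if $m<k$, nothing is stored and each query is solved from scratch.

Two edges are in the same \defn{block} if they are equal or lie on a common cycle. A loop is a block by itself, and we disregard loops when discussing blocks. A vertex \emph{separates} two edges if deleting it leaves their remaining ends in different components. We use three textbook facts (see~\cite{diestel,tv}).

\begin{fact}\label{fact:blocks}
In a connected graph with a spanning tree:
\textup{(i)} two edges share a block if and only if no vertex separates them;
\textup{(ii)} sharing a block is the equivalence relation generated by lying on a common fundamental cycle;
\textup{(iii)} a path between two vertices of a block stays in that block.
\end{fact}

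\myparagraph{Computation models}
Both models have an unbounded asymmetric memory, where a write costs $\omega$, and a small symmetric memory. Every other operation costs $1$, and \emph{writes} means writes to the asymmetric memory. In the parallel model tasks may fork, and each has its own symmetric memory. Work is total cost, and depth is the cost of the most expensive chain of dependent operations. Words have $\Theta(\log n)$ bits, so $m\le n^{O(1)}$. As in~\cite{implicit}, a graph search in symmetric memory is charged constant time per dart; that is, its dictionary of visited vertices has unit cost. In particular, the blocks of a graph held there can be found in linear time~\cite{ht}.

\myparagraph{Parallel primitives}
A \defn{sweep} applies a procedure to each item of a list. Every $k$ consecutive items form one task, which computes in symmetric memory and appends its output to a private array. If there are several tasks, their arrays are concatenated by prefix sums. A sweep over $t$ items with $z$ words of output makes $O(t/k+z)$ writes.

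Any stored list $L$ of vertices or darts supports constant-time lookup, at the price of $O(|L|)$ writes: set $A[L[i]]=i$ in an uninitialized array, and trust $A[v]$ only if $L[A[v]]=v$~\cite[Exercise~2.12]{ahu}. This also lets us remove duplicates and renumber. On explicit data we use the following.

\begin{fact}\label{fact:pram}
For an explicit input of size $s\le n^{O(1)}$, a randomized CRCW PRAM can compute the following with $O(s)$ expected operations, in $O(\log^2 n)$ time \whp: prefix sums; a sorted order of integers in $[s]$~\textup{\cite{rr}}; the components and a spanning forest of a graph~\textup{\cite{ckt}}; its blocks~\textup{\cite{tv,ckt}}; and, for a forest, a rooting together with a structure that returns the ancestor of a node at a given depth in constant time~\textup{\cite{tv,bv}}.
\end{fact}

The cited algorithms take $O(\log s)$ time, and restarting slow attempts gives the bound in terms of $n$. Even if every operation is a write and every step forks anew, a call costs $O(s)$ expected writes and has depth $O(\omega\log^3n)$ \whp.

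\myparagraph{Related Work}
The closest work is~\cite{implicit}. From it we take the shortest-path forest with consistent tie-breaking, the plan of recomputing small clusters on demand, and the idea of a local graph. Its decomposition was later used for in-place parallel algorithms~\cite{pip}, and a similar refinement of Voronoi cells appears in local computation~\cite{ll}. We know of no other proof of Theorem~\ref{thm:main}. Its companion in~\cite{implicit}, with $O(m+\omega n)$ work for dense graphs, is a separate result that we neither use nor reprove.

Deciding connectivity through sampled landmarks goes back to Broder et al.~\cite{bkru}. Aryanfard et al.~\cite{ahknv} recently combined landmarks with breadth-first search, and also stored Euler tours sparsely, for sequential dynamic connectivity in small space. Lemma~\ref{lem:batch} is a relative of the sampling lemma of Karger, Klein and Tarjan~\cite{kkt}, and doubling batches were used to save writes in computational geometry by Blelloch et al.~\cite{bgss}. Cutting a tree into small pieces with at most two attachments is a classical technique~\cite{fred,gmt}. The reduction of blocks to connectivity among tree edges is due to Tarjan and Vishkin~\cite{tv}, and Dong et al.~\cite{fastbcc} give a version with $O(n)$ auxiliary space; both use low and high values.

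\section{Graph Connectivity and Spanning Forest}\label{sec:cc}

\subsection{Searching for a Sample}

A \defn{sample} contains each dart independently with probability $1/k$. It \emph{hits} the tails of its darts. One sweep stores a sample, with $O(N)$ expected writes. We will use three independent samples, of which connectivity needs only the first. A \defn{search} is a breadth-first search in symmetric memory that scans the darts of each vertex in array order.

\begin{lemma}\label{lem:search}
Fix a start vertex, and possibly a vertex to avoid, independently of a sample. A search that stops, at the latest, on discovering a vertex hit by the sample scans $O(k)$ darts in expectation and $O(k\log n)$ darts \whp.
\end{lemma}
\begin{proof}
The search scans a prefix of a fixed sequence of distinct darts, and none of the scanned darts is sampled. So it scans $t$ or more darts with probability at most $(1-1/k)^t$.
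\end{proof}

\subsection{Spanning Forests from Random Batches}

\begin{lemma}\label{lem:batch}
Let $H$ be a graph on $\nu$ stored nodes, given by a procedure that makes no writes and maps each dart of $G$ to an edge of $H$ or to nothing. Component labels and a spanning forest of $H$ can be computed with $O(N+\nu)$ expected writes, $O((m+\nu)k)$ expected other operations, and $O(1)$ expected evaluations of each dart. This takes $O(\log k)$ sweeps and calls to Fact~\ref{fact:pram}.
\end{lemma}
\begin{proof}
Let $b=\lceil 2m/k\rceil$. Draw darts uniformly and independently, in batches of sizes $b,b,2b,4b,\dots$, until at least $2m$ have been drawn. Then use all $2m$ darts as a final batch. There are $O(\log k)$ batches and fewer than $4m$ draws.

We maintain parent pointers on the nodes, so that the resulting trees are the components of the edges seen so far. Sweep over a batch, \emph{keeping} only the edges whose ends have different roots. Regard these as edges between roots, and compute their spanning forest by Fact~\ref{fact:pram}. Output its edges, and in each of its components make one root the parent of the others. A batch increases the height by at most one, so finding a root takes $O(\log k)$ reads. At the end, label each node by its root. Apart from $O(N+\nu)$ writes, we pay a constant number of writes per kept edge.

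Let $q_t$ be the probability that a fresh random dart joins two different components of the graph formed by the first $t$ draws. The sequence $q_t$ is nonincreasing, and $\sum_t q_t\le\nu$ because fewer than $\nu$ merges can occur. The first batch keeps at most $b$ edges. A later batch that starts after $t$ draws has at most $t$ darts, so the expected number that it keeps is at most
\[
t\,q_t\;\le\;2\sum_{t/2<s\le t}q_s .
\]
For $t=b,2b,4b,\dots$ these ranges are disjoint. Hence at most $b+2\nu$ edges are kept in expectation.
\end{proof}

\subsection{The Connectivity Oracle}\label{sec:oracle}

Call the vertices hit by the first sample \defn{landmarks}. Search from a vertex $x$ until a landmark $\rho(x)$ is discovered or the component is exhausted; if $x$ is a landmark, then $\rho(x)=x$. Let $H$ be the graph on the landmarks in which a dart $(x,y)$ gives the edge $\rho(x)\rho(y)$. A path in $G$ maps to a walk in $H$, and $x$ is connected to $\rho(x)$ in $G$. So two landmarks are connected in $H$ exactly when they are connected in $G$. Apply Lemma~\ref{lem:batch} to $H$. To answer a query at $x$, return the label of $\rho(x)$, or the least vertex of the component if it has no landmark. By Lemma~\ref{lem:search} the construction meets our budget, and a query costs $O(k)$ in expectation and $O(k\log n)$ \whp. This is the whole connectivity oracle.

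\medskip
From now on we ignore components without a landmark. The search from any vertex of such a component reads all of it, so sweeps can skip it and queries can be answered from scratch, within the bounds of Lemma~\ref{lem:search}.

\myparagraph{The spanning forest}
Let $P(x)$ be the path from $x$ to $\rho(x)$ found by the search. Order walks by length, and then lexicographically by their darts. Breadth-first search discovers vertices in the order of their least walks from $x$, so $P(x)$ is the least walk from $x$ to a landmark. A suffix of $P(x)$ that starts at $y$ must then be $P(y)$, as otherwise we could improve $P(x)$. The paths $P(x)$ therefore form a forest $F$ rooted at the landmarks. Lemma~\ref{lem:batch} also returned edges of $G$ that form a spanning forest of $H$. We call them \defn{connecting edges}, and add them to $F$ to obtain a spanning forest $T$. Only the connecting edges are stored.

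\section{Implicit Decomposition}\label{sec:decomp}

For biconnectivity we cut $T$ into pieces that are cheap to recompute. Let $\tau(x)$ be one plus the number of darts scanned in the search for $\rho(x)$, and give the dart $d=(x,y)$ the \defn{weight}
\[
w(d)=2k+\tau(x)+\tau(y).
\]
In $O(w(d))$ time we can find $P(x)$, $P(y)$ and $w(d)$, and so tell whether $d$ belongs to an edge of $F$. The total weight $W$ has expectation $O(mk)$. We bound the pieces by weight, so that the cost of recomputing one needs no further probabilistic argument.

\begin{lemma}\label{lem:pieces}
With $O(N)$ expected writes and $O(mk)$ expected other operations, we can store a set $X$ of \defn{keys}, of expected size $O(N)$, that contains the landmarks and the ends of the connecting edges. Every component $D$ of $T-X$, called a \defn{piece}, satisfies the following.
\begin{enumerate}
\item[\textup{(a)}] One or two edges of $T$ leave $D$.
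\item[\textup{(b)}] The darts with tail in $D$ have total weight at most $2k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the successor of a dart $d$ be $\sigma(\bar d)$ if its edge is in $F$, and $\sigma(d)$ otherwise. This is the Euler tour of each tree of $F$, extended to list all darts with tail in that tree. The tails trace a walk in the tree, and the darts with tail in the subtree $F_v$ of a non-root vertex $v$ form an interval.

Mark the darts of the first sample, of a second sample, and of the connecting edges. Every tour now has a mark. In one sweep, walk from each marked dart to the next, adding up weights. Whenever the sum exceeds $k^2$, mark the current dart too and reset the sum. This takes $O(W)$ operations and adds at most $W/k^2$ marks. Afterwards every interval of unmarked darts has weight at most $k^2$. The keys are the tails of all marked darts and, for every two consecutive marks, the highest vertex visited from one to the other inclusive. The walks find these vertices as they go, since $|P(x)|$ is the depth of $x$. There are at most twice as many keys as marks, and every key has the tail of a marked dart in its subtree.

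(a) A piece $D$ contains no root of $F$ and no end of a connecting edge. So one edge of $T$ leaves it upward, and any others go down to keys. Suppose two go down, to $a$ and $b$. Their lowest common ancestor $v$ lies in $D$. Both $F_a$ and $F_b$ contain marked darts, and between these darts the tour visits $v$ without leaving $F_v$. Hence $v$ is the highest vertex between some two consecutive marks. This makes $v$ a key, a contradiction.

(b) By (a), $D$ is a subtree of $F$ with at most one smaller subtree removed. Its darts therefore form at most two intervals, and none of them is marked.
\end{proof}

A \defn{cluster} is a piece or a single key. We name a piece by its \defn{top edge}, the edge of $F$ that leaves it upward. For a vertex $x\notin X$, this is the edge by which $P(x)$ first reaches a key, so the cluster of $x$ is found in $O(\tau(x))$ time. Given a vertex of a piece, we can \emph{list} the piece by a search that computes the cluster of each neighbor and expands only the vertices of the piece. This also identifies the edges of $T$ that meet it. By (b), a piece has at most $k$ darts, and both finding and listing it take $O(k^2)$ time in the worst case.

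The decomposition theorem of~\cite[Section~3]{implicit} follows, although we do not need it.

\begin{corollary}
For any $k\ge2$, a bounded-degree graph can be partitioned into connected clusters of at most $k$ vertices, represented by $O(n/k)$ centers with one bit each, using $O(kn)$ expected operations and $O(n/k)$ expected writes. Without writes, the center of a vertex is found in $O(k)$ expected time and $O(k\log n)$ \whp, and the cluster of a center in $O(k^2)$ time. The symmetric memory is $O(k\log n)$ words \whp.
\end{corollary}
\begin{proof}
The counts of writes and operations above hold for any $k$. As in~\cite{implicit}, add to the first sample the least dart of each landmark-free component with more than $k$ vertices. The remaining landmark-free components are clusters whose centers, their least vertices, are not stored. The stored centers are the keys and the highest vertex of each piece. The latter are children of keys, so the expected number of centers is $O(n/k)$; start again if it is exceeded by a factor of two. The bit says whether a center is a landmark, and the center of $x$ is the first center on $P(x)$. Clusters are listed as above. For a key this tests $O(1)$ neighbors, each of which is a center or has $\tau\le2k^2$.
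\end{proof}

\section{Graph Biconnectivity}\label{sec:biconn}

The plan is to store the blocks of $O(N)$ edges of $T$, called anchors. For any other edge, a query finds either an anchor in the same block or the entire block. We describe everything within one component of $G$.

Let $\bar G$ and $\bar T$ be obtained from $G$ and $T$ by contracting each piece. The edges of $\bar G$ are the edges of $G$ between different clusters, which we call \defn{crossing} edges. Pieces are connected, so a cycle in $\bar G$ extends to a cycle in $G$. Each block of $\bar G$ therefore lies in a block of $G$. The \emph{path} of a crossing edge is the path in $\bar T$ between its ends. All edges of this path share a block with the crossing edge.

\subsection{Anchors}\label{sec:anchors}

In $\bar T$ every piece has degree one or two, and its neighbors are keys. There are at most $|X|$ pieces of degree two, since each has a key as a child in $F$. If $G$ has bounded degree, there are also few leaves, and we could store all of $\bar T$. In general there may be too many leaves, so we store only a sample of them.

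Draw a third sample. A cluster is \defn{stored} if it is a key, a piece of degree two, or a piece with a vertex hit by this sample. The stored clusters span a subtree $\hat T$ of $\bar T$, and its edges are the \defn{anchors}. Its expected size is $O(N)$. We can write $\hat T$ down from the connecting edges and the paths $P(x)$ of the keys and the hit vertices, using $O(W)$ operations. We also record the cluster of each hit vertex, and preprocess $\hat T$ by Fact~\ref{fact:pram}. Given two clusters, we can then find the first edge of the $\bar T$-path between them in constant time. Within $\hat T$ this is one ancestor query, and an unstored leaf is attached by the top edge that names it.

We map edges $t$ of $\bar T$ to anchors as follows. If $t$ is an anchor, let $\phi(t)=t$. Otherwise $t=cu$ joins a key $c$ to a vertex $u$ of an unstored leaf. Search from $u$ in $G-c$ for a vertex $z$ that is a key or is hit by the third sample. Let $\phi(t)$ be the first edge of the path in $\hat T$ from $c$ to the cluster of $z$. If there is no such $z$, then $\phi(t)$ is undefined. The pieces do not depend on the third sample, so Lemma~\ref{lem:search} bounds the cost of this search.

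\begin{lemma}\label{lem:phi}
If $\phi(t)$ is defined, it shares a block with $t$ and is incident to every stored end of $t$. Otherwise the block of $t$ has no anchor, and the search has scanned all its edges.
\end{lemma}
\begin{proof}
Let $t=cu$ be as above. If $z$ is found, then $u$ reaches $z$ in $G-c$, and $z$ reaches the other end of $\phi(t)$ in $T-c$. This closes a cycle through $t$ and $\phi(t)$.

Otherwise the search exhausts a component $R$ of $G-c$, and every edge in the block of $t$ has an end in $R$. As $R$ contains no key, it consists of pieces whose only neighbor in $\bar T$ is $c$. These are leaves without a hit vertex. So no stored cluster meets $R$, and no anchor has an end in $R$.
\end{proof}

\subsection{The Local Graph of a Piece}

The one or two components of $T-D$ are the \defn{sides} of a piece $D$. The \defn{local graph} $L(D)$ consists of the edges with an end in $D$, with each side merged into a single vertex. We build it in $O(k^2)$ time by listing $D$; the side of a neighbor is given by the first edge of the $\bar T$-path to its cluster. Let $L'(D)$ be $L(D)$ with its two sides merged as well.

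\begin{lemma}\label{lem:local}
Let $L=L(D)$ if no edge of $G$ joins two different sides of $D$, or let $L=L'(D)$ if $D$ has two anchors that share a block of $G$. Then two edges meeting $D$ share a block of $L$ if and only if they share a block of $G$. A vertex of $D$ is an articulation point of $L$ if and only if it is one of $G$.
\end{lemma}
\begin{proof}
Since $D$ is connected, in either graph only a vertex $v\in D$ can separate two edges that meet $D$. Each merged vertex of $L$ stands for a set that lies in one component of $G-v$. For a side this is clear, and for two merged sides it holds because $v$ does not separate the anchors. Each edge missing from $L$ has both ends in one such set. So the components of $L-v$ correspond to those of $G-v$, and Fact~\ref{fact:blocks}(i) applies.
\end{proof}

If an edge does join the two sides, its fundamental cycle contains both anchors of $D$. Hence the lemma applies to $L'(D)$ when $D$ has two anchors in one block, and to $L(D)$ in every other case.

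\subsection{The Blocks of the Anchors}\label{sec:classes}

A \defn{link} is a pair of anchors. We divide the anchors into classes in three steps.
\begin{enumerate}
\item For each crossing edge, with path $t_1,\dots,t_r$, link $\phi(t_1)$ to $\phi(t_r)$ if both are defined. Apply Lemma~\ref{lem:batch} to the graph whose nodes are the anchors and whose edges are these links. Store only the links of the spanning forest.
\item For each piece $D$ with two anchors, store a link between them if they share a block of $L(D)$.
\item For each stored link $\{f,g\}$, add to $\hat T$ an edge from each end of $f$ to each end of $g$. Compute the blocks of this explicit graph by Fact~\ref{fact:pram}. The anchors in one of its blocks form a \defn{class}.
\end{enumerate}
In Step~1, evaluating a dart takes at most four searches, so $O(k)$ expected time. Step~2 spends $O(k^2)$ time on each of at most $|X|$ pieces. The graph in Step~3 has expected size $O(N)$. All three steps therefore meet our budget.

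\begin{lemma}\label{lem:classes}
Two anchors are in the same class if and only if they share a block of $G$.
\end{lemma}
\begin{proof}
Linked anchors share a block of $G$. For Step~1 this follows from Lemma~\ref{lem:phi}. For Step~2 it follows from Lemma~\ref{lem:local}, unless an edge joins the two sides, in which case the anchors lie on its fundamental cycle. By Fact~\ref{fact:blocks}(iii), that block also contains all anchors between the linked ones. So the anchors on any fundamental cycle in Step~3 share a block of $G$. By Fact~\ref{fact:blocks}(ii), every class lies in one block.

For the converse, note that Step~3 puts the two anchors of a stored link on a common cycle. By transitivity, the anchors of every link, stored or not, are in one class. Also, each class is a subtree of $\hat T$, by Fact~\ref{fact:blocks}(iii). Now let $f$ and $g$ be anchors in a block $B$ of $G$. All anchors between them are in $B$, so we may assume that $f$ and $g$ meet at a cluster $A$.

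Suppose first that $f$ and $g$ share a block of $\bar G$. This block lies in $B$, so $\phi$ is defined on all its tree edges by Lemma~\ref{lem:phi}. Take any edge of this block, with path $t_1,\dots,t_r$. The anchors $\phi(t_1)$ and $\phi(t_r)$ are linked. If $r\ge3$, the interior clusters of the path are stored, since they are not leaves. By Lemma~\ref{lem:phi}, the class of $\phi(t_1)$ and $\phi(t_r)$ touches the first and the last of these clusters. Being a subtree, it contains $t_2,\dots,t_{r-1}$. Thus all the $\phi(t_i)$ are in one class. By Fact~\ref{fact:blocks}(ii) applied to $\bar G$, the class of $\phi(t)$ is the same for all tree edges $t$ of the block, and these include $f$ and $g$.

Otherwise $A$ separates $f$ and $g$ in $\bar G$. It cannot be a key, for then it would separate them in $G$. So $A$ is a piece with anchors $f$ and $g$, and no edge joins its sides. By Lemma~\ref{lem:local}, Step~2 links $f$ and $g$.
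\end{proof}

\subsection{Queries}\label{sec:queries}

The \defn{label} of a block is its class if it contains an anchor, and its least edge otherwise. The classes also tell us which of $L(D)$ and $L'(D)$ satisfies Lemma~\ref{lem:local}. Below, ``the local graph'' means that one.

\myparagraph{The label of an edge}
For a crossing edge, let $t$ be the first edge of its path, and return the class of $\phi(t)$. If $\phi(t)$ is undefined, compute the block of $t$ among the edges just scanned, and return its least edge. This is correct by Lemma~\ref{lem:phi}, and takes $O(k)$ expected time.

For an edge inside a piece $D$, compute its block in the local graph. If this block contains an edge leaving $D$, return the label of that crossing edge, directed away from $D$. If not, then by Lemma~\ref{lem:local} no cycle of $G$ through the edge leaves $D$. We then have its entire block, which contains no anchor, and return the least edge.

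\myparagraph{Articulation points}
For a vertex of a piece, inspect the local graph. For a key we store the answer, which is yes exactly when its edges have at least two different labels. All these edges are crossing edges, so one sweep labels them in $O(mk)$ expected operations. Each task outputs the least and the greatest label that it sees at each key. Darts with the same tail are consecutive, so there are $O(N+|X|)$ such records, and prefix minima and maxima combine them.

\myparagraph{Whether two vertices share a block}
Let $u\neq v$ be in the same component. By Fact~\ref{fact:blocks}(iii), they share a block exactly when the first and last edges of the $T$-path between them have the same label. If $u$ is a key, the first edge is the first edge of the $\bar T$-path to the cluster of $v$. If $u$ is in a piece, list the piece and follow $T$ toward $v$, or toward the edge by which that $\bar T$-path leaves the piece. The last edge is found symmetrically.

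\myparagraph{Bridges and single-edge failures}
Replace each vertex by a cycle on its darts. The resulting cubic graph $G^\circ$ has the darts as vertices, and edges $\{d,\bar d\}$ and $\{d,\sigma(d)\}$. It has $3m$ edges, the same bridges as $G$, and can be read from $G$ in constant time per access. We build the same oracle for $G^\circ$. In a cubic graph two cycles through one vertex share an edge, so the blocks other than bridges are exactly the nontrivial $2$-edge-connected components. Hence two non-isolated vertices of $G$ stay connected after any one edge is deleted exactly when their cycles have the same label in $G^\circ$. An edge is a bridge exactly when its ends fail this test.

\myparagraph{Cost of a query}
A query first searches for a landmark from each vertex that it names. It then finds $O(1)$ clusters and builds $O(1)$ local graphs, each in $O(k^2)$ worst-case time. Finally it evaluates $\phi$ at most twice. This starts a search only at the top edge of a piece containing a named vertex, and that edge does not depend on the third sample. By Lemma~\ref{lem:search}, the total is $O(k^2)$ in expectation and $O(k^2+k\log n)$ \whp. Nothing is written.

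\section{Parallel Depth and Symmetric Memory}\label{sec:depth}

We have proved the bounds on writes, work and queries. Running the tasks one at a time gives the sequential bounds. It remains to bound the depth and the symmetric memory.

There are $O(m)$ different searches for $\rho$ and $\phi$, so \whp{} each of them scans $O(k\log n)$ darts, and every dart has weight $O(k\log n)$. The Euler tours do not depend on the second sample, so \whp{} each walk in Lemma~\ref{lem:pieces} meets a mark within $O(k\log n)$ steps. A walk makes $O(1)$ writes, and $O(1)$ more for each $k^2$ of weight that it passes. It therefore costs $O(k^2\log^2n)$. Every other item of a sweep is cheaper: it takes $O(1)$ searches, root lookups, local graphs and writes. So a task of $k$ items costs $O(k^3\log^2n)$.

The construction is a sequence of $O(\log k)$ sweeps and calls to Fact~\ref{fact:pram}. Since $k\le m\le n^{O(1)}$, its depth is
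\[
O(\log k)\cdot O\bigl(k^3\log^2n+k^2\log^3n\bigr)=O(\omega^{3/2}\log^3n)\quad\whp.
\]

At any time a task holds $O(1)$ searches and local graphs, which is $O(k\log n)$ words \whp. To make this unconditional, restart the construction if a search for $\rho$ or $\phi$ scans more than $Ck\log n$ darts, for a large constant $C$. The construction performs every such search that a query can make, apart from the trivial ones at isolated vertices. It restarts with probability at most $1/2$, so all bounds change by at most a constant factor. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Both oracles rest on one routine, which computes a spanning forest from an implicit list of edges with few writes. Connectivity applies it to landmarks, and biconnectivity applies it again to tree edges. Small clusters are needed only to examine vertices that are not stored. Listing a cluster is also the only step of a query that takes more than $O(\sqrt\omega)$ expected time, so it is the step to replace if biconnectivity queries are to be as fast as connectivity queries.

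\begin{thebibliography}{99}\small

\bibitem{ahu}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\newblock {\em The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{ahknv}
B.~Aryanfard, M.~Henzinger, J.~Kuszmaul, J.~Nogler, and V.~Vassilevska Williams.
\newblock Connectivity in a new bounded-space dynamic model. arXiv:2611.08351, 2026.

\bibitem{anp}
N.~Ben-David, G.~E. Blelloch, J.~T. Fineman, P.~B. Gibbons, Y.~Gu, C.~McGuffey, and J.~Shun.
\newblock Parallel algorithms for asymmetric read-write costs. In {\em SPAA}, 2016.

\bibitem{implicit}
N.~Ben-David, G.~E. Blelloch, J.~T. Fineman, P.~B. Gibbons, Y.~Gu, C.~McGuffey, and J.~Shun.
\newblock Implicit decomposition for write-efficient connectivity algorithms. In {\em IPDPS}, pages 711--722, 2018. Section numbers refer to arXiv:1710.02637.

\bibitem{bv}
O.~Berkman and U.~Vishkin.
\newblock Finding level-ancestors in trees. {\em J. Comput. Syst. Sci.}, 48(2):214--230, 1994.

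\bibitem{aram}
G.~E. Blelloch, J.~T. Fineman, P.~B. Gibbons, Y.~Gu, and J.~Shun.
\newblock Efficient algorithms with asymmetric read and write costs. In {\em ESA}, 2016.

\bibitem{bgss}
G.~E. Blelloch, Y.~Gu, J.~Shun, and Y.~Sun.
\newblock Parallel write-efficient algorithms and data structures for computational geometry. In {\em SPAA}, 2018.

\bibitem{bkru}
A.~Z. Broder, A.~R. Karlin, P.~Raghavan, and E.~Upfal.
\newblock Trading space for time in undirected $s$-$t$ connectivity. {\em SIAM J. Comput.}, 23(2), 1994.

\bibitem{ckt}
R.~Cole, P.~N. Klein, and R.~E. Tarjan.
\newblock Finding minimum spanning forests in logarithmic time and linear work using random sampling. In {\em SPAA}, pages 243--250, 1996.

\bibitem{diestel}
R.~Diestel.
\newblock {\em Graph Theory}. Springer, 5th edition, 2017.

\bibitem{fastbcc}
X.~Dong, L.~Wang, Y.~Gu, and Y.~Sun.
\newblock Provably fast and space-efficient parallel biconnectivity. In {\em PPoPP}, 2023.

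\bibitem{fred}
G.~N. Frederickson.
\newblock Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. {\em SIAM J. Comput.}, 26(2), 1997.

\bibitem{gmt}
H.~Gazit, G.~L. Miller, and S.-H. Teng.
\newblock Optimal tree contraction in the EREW model. In {\em Concurrent Computations}. Plenum, 1988.

\bibitem{pip}
Y.~Gu, O.~Obeya, and J.~Shun.
\newblock Parallel in-place algorithms: Theory and practice. In {\em APOCS}, 2021.

\bibitem{ht}
J.~Hopcroft and R.~Tarjan.
\newblock Algorithm 447: Efficient algorithms for graph manipulation. {\em Commun. ACM}, 16(6), 1973.

\bibitem{kkt}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
\newblock A randomized linear-time algorithm to find minimum spanning trees. {\em J. ACM}, 42(2), 1995.

\bibitem{ll}
C.~Lenzen and R.~Levi.
\newblock A local algorithm for the sparse spanning graph problem. arXiv:1703.05418, 2017.

\bibitem{rr}
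S.~Rajasekaran and J.~H. Reif.
\newblock Optimal and sublogarithmic time randomized parallel sorting algorithms. {\em SIAM J. Comput.}, 18(3), 1989.

\bibitem{tv}
R.~E. Tarjan and U.~Vishkin.
\newblock An efficient parallel biconnectivity algorithm. {\em SIAM J. Comput.}, 14(4):862--874, 1985.

\end{thebibliography}
\end{document}
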